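\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\De}{\boldsymbol{\Delta}}
\newcommand{\ga}{\boldsymbol{\gamma}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{remark}{Remark}
\newdefinition{assumption}{Assumption}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Linear Spectral Statistics for Spiked Hermitian Random Matrix Models at the Critical Regularity}
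\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Passemier, McKay and Chen derived central limit theorems (CLTs) for analytic linear spectral statistics of three complex ensembles with one spike: spiked Wishart, non-central Wishart and non-central $F$. This paper proves these CLTs for continuous test functions of Sobolev class $H^{1/2}$, the regularity below which the limiting variance is infinite. Any fixed number of subcritical, critical or supercritical spikes is allowed, no extra smoothness is needed at the spectral edges, and the mean correction is explicit. The main tool is a non-asymptotic inequality. For a central complex Wishart or $F$ matrix of any size and with any population covariance, the variance of a linear statistic is at most an absolute constant times the squared $H^{1/2}$ seminorm of the test function. For complex Gaussian data, this also extends the general-covariance CLTs of Bai--Silverstein and Zheng--Bai--Yao to all of $H^{1/2}$.
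\end{abstract}
\end{frontmatter}

\section{Introduction}

Test statistics in multivariate analysis and performance measures in communications often take the form $\sum_j f(x_j)$, where the $x_j$ are eigenvalues of a Wishart or an $F$ matrix. When dimension and sample size grow together, these linear spectral statistics have Gaussian fluctuations of order one, provided $f$ is regular enough. The limiting variance is finite only if $f$ has half a derivative in $L^2$ on the limiting spectrum. For Hermitian matrix models, Johansson \cite{Joh} conjectured that finiteness of this variance is all that a CLT requires.

For models with signal, the known CLTs require much more. Passemier, McKay and Chen \cite{PMC} treated three complex ensembles with a single spike and analytic $f$, and extended their formulas to several spikes in \cite{PMC2}. Analyticity is also assumed for spiked covariances in \cite{WSY,LHBS}, for general covariances in \cite{BS}, and for $F$ matrices in \cite{Zheng,ZBY}. For general covariance and information-plus-noise matrices it was relaxed to a finite number of classical derivatives in \cite{NY,BNY}.

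Results near the exponent $1/2$ concern models without signal. After the work of Shcherbina \cite{Shch} and Sosoe and Wong \cite{SW}, the CLT for $f\in H^{1/2+\varepsilon}$ supported in the bulk was proved for smooth Wigner matrices by Landon and Sosoe \cite{LS}, and recently for Gaussian $\beta$-ensembles by Zhang \cite{Zhang}. The exponent $1/2$ itself has been reached for the Gaussian unitary ensemble \cite{SW,Kopel}. Closest to our setting is the work of Hu \cite{Hu}. It covers complex Wishart matrices with identity covariance and a fixed difference between sample size and dimension, under an additional condition at the soft edge. These endpoint results use asymptotics of classical orthogonal polynomials.

In this paper we reach the exponent $1/2$ for all three models of \cite{PMC}, with several spikes and through the phase transition (Theorem \ref{th:clt}). The fluctuations are controlled by an inequality whose constant does not depend on the dimensions or on the population covariance (Theorem \ref{th:var}). It therefore holds across soft and hard edges, cusps, gaps and outliers. We know of no earlier inequality of this kind. Our results are confined to complex Gaussian data, as in \cite{PMC}, whereas several of the works above allow real or non-Gaussian entries.

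The derivation starts from a double contour integral of the type used in \cite{BBP}. Its saddlepoints lie on a curve studied by Biane \cite{Biane}, whose relevance to such integrals is well known (see e.g.\ \cite{CP}). We show that the geometry of this curve and the saddlepoint estimates can be controlled by absolute constants. Extending a CLT by a variance bound is a standard device \cite{Shch,SW}. The non-central models are handled by comparison with central ones; the two kinds of spike were also treated in parallel in \cite{DJO}.

\bigskip
{\em Notation.} $\C\mathcal{W}_n(m,\Sig,\Th)$ is the complex Wishart law with $m$ degrees of freedom, scale $\Sig$ and non-centrality $\Th$. For vectors, $\mathbf{p}\cdot\mathbf{q}=\sum p_jq_j$, without conjugation, and $\|\cdot\|$ is the Euclidean norm. We put
\[
[f]_U^2=\iint_{U\times U}\frac{(f(x)-f(y))^2}{(x-y)^2}\,\dif x\,\dif y,\qquad [f]=[f]_{(0,\infty)},\qquad \hat t=\min(t,1).
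\]
Unless stated otherwise, $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants, and $\mathsf c$ is a positive absolute constant that may change from line to line.

\section{Matrix Models and Eigenvalue Distributions}

Fix $r\ge0$ and let $m,m_1\ge n$ and $m_2>n$. The first three models are those of \cite{PMC}, with $r$ spikes.
\begin{itemize}
\item {\em Model A: Spiked central Wishart.} $\W\sim\C\mathcal{W}_n(m,\Sig,\mathbf 0)$, where $\Sig$ has eigenvalues $1+\delta_1,\dots,1+\delta_r,1,\dots,1$.
\item {\em Model B: Spiked non-central Wishart.} $\W\sim\C\mathcal{W}_n(m,\I,\Th)$, where $\Th$ has eigenvalues $n\nu_1,\dots,n\nu_r,0,\dots,0$.
\item {\em Model C: Spiked non-central $F$.} $\mathbf F=\W_1\W_2^{-1}$ with independent $\W_1\sim\C\mathcal{W}_n(m_1,\I,\Th)$ and $\W_2\sim\C\mathcal{W}_n(m_2,\I,\mathbf 0)$, and $\Th$ as in Model B. A common scale matrix would not affect the eigenvalues.
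\item {\em Model D: Spiked central $F$.} As Model C, but with $\W_1\sim\C\mathcal{W}_n(m_1,\Sig,\mathbf 0)$ and $\Sig$ as in Model A.
\end{itemize}
We also consider Models A and D with an arbitrary positive definite $\Sig$, and say so when we do. Let $x_1,\dots,x_n$ be the eigenvalues of $\W/n$ or of $\mathbf F$, and set
\[
L_n(f)=\sum_{j=1}^nf(x_j),\qquad \N(x)=\E\,\#\{j:x_j\le x\}.
\]

Consider Model D where $\Sig$ has arbitrary eigenvalues $\lambda_1,\dots,\lambda_n>0$. Put $M=m_1+m_2-n$. For $x>0$ let $e_1=\dots=e_M=-x$ and $e_{M+k}=\lambda_k$, and define
\begin{align*}
\Phi_x(z)&=z^{-m_2}\prod_{j=1}^{M+n}(z-e_j), & \g_x(z)&=\Big(\frac{e_j}{e_j-z}\Big)_{j\le M+n},\\
s_x(z)&=\frac{z\Phi_x'(z)}{\Phi_x(z)}=m_1-\sum_jg_{x,j}(z), & B_{xy}(z,w)&=m_1-\g_x(z)\cdot\g_y(w).
\end{align*}

\begin{lemma}\label{lem:kernel}
Let $\cW$ be a small circle about $0$. Let $\cZ$ enclose the $\lambda_k$ but neither $-x$ nor any point of $\cW$. Orient both counter-clockwise. Then the eigenvalues form a determinantal process with reproducing kernel
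\begin{equation}\label{eq:K}
K(x,y)=\frac{M}{(2\pi i)^2}\oint_\cZ\oint_\cW\frac{\Phi_y(w)}{\Phi_x(z)}\frac{\dif w\,\dif z}{(z+x)(w+y)(w-z)} .
\end{equation}
Moreover,
\begin{align}
(y-x)K(x,y)&=\frac{1}{(2\pi i)^2}\oint_\cZ\oint_\cW\frac{\Phi_y(w)}{\Phi_x(z)}B_{xy}(z,w)\frac{\dif w\,\dif z}{wz},\label{eq:CD}\\
\N(x)&=-\frac{1}{(2\pi i)^2}\oint_\cZ\oint_\cW\frac{\Phi_x'(w)}{\Phi_x(z)}\frac{\dif w\,\dif z}{w-z}.\label{eq:N}
\end{align}
\end{lemma}
The proof is in Section \ref{sec:kernel}. Limits are taken as follows.

\begin{assumption}\label{as}
As $n\to\infty$, $m/n\to c\ge1$ in Models A and B, while $m_1/n\to c_1\ge1$ and $m_2/n\to c_2>1$ in Models C and D. The spikes $\delta_k,\nu_k\ge0$ may depend on $n$ but converge. Their limits are denoted by the same letters.
\end{assumption}

\section{Main Results}

Define
\[
(\tau,p,q)=\begin{cases}(c,\ 1,\ 1/c),&\text{Models A and B,}\\[2pt]
\big(\frac{c_1}{c_2-1},\ \frac{c_2}{c_2-1},\ \frac1{c_1}+\frac1{c_2-1}\big),&\text{Models C and D,}\end{cases}
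\]
\[
R=\sqrt{pq},\qquad X(\zeta)=\tau\big(p+q+R(\zeta+\zeta^{-1})\big),\qquad a=X(-1),\qquad b=X(1).
\]
The limiting spectral density on $[a,b]$ is
\begin{equation}\label{eq:rho}
\frac{\sqrt{(b-x)(x-a)}}{2\pi x}\quad\text{(A, B)},\qquad
\frac{(c_2-1)\sqrt{(b-x)(x-a)}}{2\pi x(1+x)}\quad\text{(C, D)}.
\end{equation}
Let $\mu_n(f)$ be the integral of $f$ against this density, with $c,c_1,c_2$ replaced throughout by $m/n,m_1/n,m_2/n$. Put $\delta_k=\nu_k/c$ in Model B and $\delta_k=\nu_k/c_1$ in Model C. In all models put
\[
\zeta_0=\frac{1-p}{R}\in(-1,0],\qquad \zeta_k=\frac{1+\delta_k-p}{R}\quad(1\le k\le r).
\]
The $k$th spike is subcritical, critical or supercritical according as $\zeta_k<1$, $\zeta_k=1$ or $\zeta_k>1$.

\begin{theorem}\label{th:clt}
Consider any of Models A--D under Assumption \ref{as}. Let $f:[0,\infty)\to\R$ be a Borel function. Suppose that $f$ is continuous on a neighbourhood $U$ of $[a,b]$ in $[0,\infty)$, that $[f]_U<\infty$, and that $f$ is continuous at $X(\zeta_k)$ whenever $\zeta_k>1$. Then
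\[
L_n(f)-n\mu_n(f)\overset{\mathcal L}{\to}\mathcal N\Big(\sum_{k=1}^r\bar\mu(\zeta_k),\ \sigma^2(f)\Big),
\]
where
\[
\sigma^2(f)=\frac14\sum_{j\ge1}jf_j^2,\qquad f_j=\frac2\pi\int_0^\pi f(X(e^{i\phi}))\cos j\phi\,\dif\phi,
\]
and, with $P_\zeta(\phi)=(1-\zeta^2)/(1-2\zeta\cos\phi+\zeta^2)$,
\begin{equation}\label{eq:mubar}
\bar\mu(\zeta)=\frac1{2\pi}\int_0^\pi f(X(e^{i\phi}))\big(P_\zeta(\phi)-P_{\zeta_0}(\phi)\big)\dif\phi+
\begin{cases}0,&\zeta<1,\\ f(b)/2,&\zeta=1,\\ f(X(\zeta)),&\zeta>1.\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{th:var}
There is an absolute constant $C$ such that, in Models A and D with any $n\ge1$, any $m,m_1\ge n$, any $m_2>n$ and any positive definite $\Sig$,
\[
\Var L_n(f)\le C\,[f]^2
\]
for every real Borel function $f$ with $[f]<\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Consider Model A or D with dimensions as in Assumption \ref{as}. Let $\Sig$ have bounded norm and a spectral distribution converging to a law not concentrated at $0$. Then for every $f$ with $[f]<\infty$,
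\[
L_n(f)-\E L_n(f)\overset{\mathcal L}{\to}\mathcal N(0,V(f)),
\]
where $V$ is the continuous extension of the limiting variance of \cite{BS} or \cite{ZBY}. If only $o(n)$ eigenvalues of $\Sig$ differ from $1$, then $V=\sigma^2$.
\end{corollary}

\begin{remark}
The exponent $1/2$ cannot be lowered. Indeed, with $x=X(e^{i\phi})$ and $y=X(e^{i\phi'})$, the classical double integral form of the variance gives
\[
\sigma^2(f)=\frac1{4\pi^2}\iint_{[a,b]^2}\frac{(f(x)-f(y))^2}{(x-y)^2}\,\frac{1-\cos\phi\cos\phi'}{\sin\phi\sin\phi'}\,\dif x\,\dif y\ \ge\ \frac{[f]^2_{[a,b]}}{4\pi^2}.
\]
\end{remark}

\begin{remark}
For $r=1$, $\zeta_1<1$ and analytic $f$, Theorem \ref{th:clt} gives Theorems 1 and 2 of \cite{PMC}. Their saddlepoint $z_0$ is $X(\zeta_1)$, after the substitution $x\mapsto x/(1+x)$ in Model C. For $\zeta_1>1$, their correction, read as an ordinary integral with the prescribed branch, is the integral in \eqref{eq:mubar}. The outlier term must be added to it, as $f\equiv1$ shows.
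\end{remark}

All of these results are proved in Section \ref{sec:proofs}.

\section{Some Example Applications}

\subsection{Model A: A trace-norm statistic}
The trace norm of $\W/n-(1+c)\I$ is $L_n(f)$ with $f(x)=|x-1-c|$. Here $f(X(e^{i\phi}))=2\sqrt c\,|\cos\phi|$. The odd coefficients vanish and $f_{2j}=8\sqrt c\,(-1)^{j+1}/(\pi(4j^2-1))$. Summing the series gives
\[
\sigma^2(f)=\frac{4c}{\pi^2},\qquad \bar\mu(\zeta)=\frac{2\sqrt c}{\pi}\big((\zeta+\zeta^{-1})\arctan\zeta-1\big),\qquad \zeta=\delta\sqrt c ,
\]
below, at and above the transition.

\subsection{Model B: Water-filling with several line-of-sight paths}
With water-filling at a fixed cut-off $t\in(a,b)$, the rate of a multi-antenna channel is $L_n(f)$ with $f(x)=\max(\ln(x/t),0)$. This function has a corner inside the spectrum. Theorem \ref{th:clt} gives its limiting law for a line-of-sight component of rank $r$.

\subsection{Model C: A statistic at the endpoint}
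The function $f(x)=1/\ln(e+|x-b|^{-1})$ is continuous. It is locally in $H^{1/2}$, because its radial extension about $b$ has locally finite Dirichlet energy. It is not H\"older continuous, so it lies in no $H^{1/2+\varepsilon}$. Theorem \ref{th:clt} applies to it even when a critical spike sits at its singular point.

\section{Derivations of Main Results}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:kernel}}\label{sec:kernel}

By continuity we may take the $\lambda_k$ distinct. The eigenvalue density is then proportional to $\det[x_j^{m_1-k}]\det[(x_j+\lambda_k)^{-M-1}]$, with $1\le j,k\le n$ \cite{James,GR}. For this biorthogonal ensemble \cite{Bor}, $K(x,y)=\sum_k(x+\lambda_k)^{-M-1}\pi_k(y)$, where the $\pi_k$ form the dual basis in the span of $y^{m_1-n},\dots,y^{m_1-1}$. The beta integral $\int_0^\infty y^j(y+\lambda)^{-M-1}\dif y=\lambda^{j-M}/\big(M\binom{M-1}{j}\big)$ shows that
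\[
\pi_k(y)=\frac M{2\pi i}\oint_\cW(y+w)^{M-1}\Big(\frac{\lambda_k}{w}\Big)^{m_2}\prod_{l\ne k}\frac{w-\lambda_l}{\lambda_k-\lambda_l}\,\dif w .
\]
The sum over $k$ is the residue expansion of \eqref{eq:K}.

Checking each component separately gives the identity
\begin{equation}\label{eq:id}
(w-z)B_{xy}(z,w)=ws_y(w)-zs_x(z)+\frac{Mzw(y-x)}{(z+x)(w+y)} .
\end{equation}
Multiply it by $E/(zw(w-z))$, where $E=\Phi_y(w)/\Phi_x(z)$. The first two terms on the right become
\[
\partial_w\frac{wE}{z(w-z)}+\partial_z\frac{zE}{w(w-z)},
\]
which integrates to zero. This proves \eqref{eq:CD}.

For $y=x$ we have $\partial_xE=M(z-w)E/((z+x)(w+x))$, and at $x=0$ the function $E$ has no pole at $w=0$. Hence $\N(x)=-(2\pi i)^{-2}\oint\oint E(w-z)^{-2}\dif w\,\dif z$. Integration by parts in $w$ gives \eqref{eq:N}. \qed

\subsection{Proof of Theorem \ref{th:var}}

We work in Model D with arbitrary $\Sig$. For vectors in a closed ball of radius $\varrho$ about the origin, write $\mathsf k(\mathbf p,\mathbf q)=|\varrho^2-\mathbf p\cdot\bar{\mathbf q}|$. Then $\|\mathbf p-\mathbf q\|^2\le2\mathsf k(\mathbf p,\mathbf q)$, and $\mathsf k^{1/2}$ satisfies the triangle inequality \cite[Proposition 5.1.2]{Rudin}.

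\subsubsection{The Saddlepoint Curve}

Let $T(z)=m_1+\sum_k\lambda_k/(z-\lambda_k)$. The equation $s_x(z)=0$ reads $x=H(z)$, where $H=zT/(M-T)$. The function $T$ decreases between its poles and $T(\infty)<M$. So the roots $u_i$ of $T=M$ are simple and positive, and
\[
H(z)=\tau\Big(z+\text{const}+\sum_i\frac{h_i}{z-u_i}\Big),\qquad \tau=\frac{m_1}{m_2-n},\qquad h_i=-\frac{Mu_i}{\tau T'(u_i)}>0 .
\]
Let $\Gamma=\{u+iv(u):u\in\R\}$, where $v(u)=\inf\{v>0:\sum_ih_i/((u-u_i)^2+v^2)\le1\}$. Biane \cite{Biane} proved that $v$ is continuous and that $u\mapsto H(u+iv(u))$ is an increasing homeomorphism of $\R$. Every point of the open upper half-plane at which $H$ is real lies on $\Gamma$.

Let $\omega_x\in\Gamma$ solve $H(\omega_x)=x$. It is analytic in $x$ off a finite set, which we ignore, and $\omega_x'$ denotes its derivative. Since $H(0)=0$ and $H'(0)=(m_1-n)/m_2\ge0$, we have $0\in\Gamma$. Thus $\Re\omega_x>0$ for $x>0$. Also $\omega_x\ne\lambda_k$, because $H(\lambda_k)=-\lambda_k$.

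\begin{lemma}\label{lem:curve}
$\displaystyle\iint_{(0,\infty)^2}(f(x)-f(y))^2\frac{|\omega_x'\omega_y'|}{|\omega_x-\omega_y|^2}\,\dif x\,\dif y\lesssim[f]^2$.
\end{lemma}
The proof is in \ref{app:curve}. We shall show that $|K(x,y)K(y,x)|$ is bounded by a constant times this weight.

\subsubsection{Comparing Two Saddlepoints}

Write $\g_x=\g_x(\omega_x)$, with components $g_j$. Then $\sum g_j=m_1$. Define
\[
\gamma_j=g_j(1-g_j),\quad \alpha_x=\sum_j\gamma_j,\quad \beta_x=\sum_jg_j\gamma_j,\quad
\Lambda_x=1+|\alpha_x|^{1/2}+|\beta_x|^{1/3}+\|\ga_x\|^{1/2}.
\]
Both $|g_j|$ and $|1-g_j|$ are at most $1+|\gamma_j|^{1/2}\le\Lambda_x$. By \eqref{eq:id}, and then by letting $y\to x$,
\begin{equation}\label{eq:B}
B_{xy}(\omega_x,\omega_y)=\frac{M\omega_x\omega_y}{(\omega_x+x)(\omega_y+y)}\,\frac{y-x}{\omega_y-\omega_x},\qquad
\alpha_x=B_{xx}(\omega_x,\omega_x)=\frac{M\omega_x^2}{(\omega_x+x)^2\omega_x'} .
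\end{equation}
The first formula also holds with $\bar\omega_y$ in place of $\omega_y$. So $m_1-\|\g_x\|^2=B_{xx}(\omega_x,\bar\omega_x)$ vanishes if $\omega_x\notin\R$, and equals $\alpha_x\ge0$ if $\omega_x\in\R$. All the vectors $\g_x$ therefore lie in the ball of radius $\sqrt{m_1}$.

Fix $x\ne y$ and put $d^2=|B_{xy}(\omega_x,\omega_y)|=\mathsf k(\g_x,\bar\g_y)$. Since $|\omega_x-\bar\omega_y|\ge|\omega_x-\omega_y|$, we also have $\mathsf k(\g_x,\g_y)\le d^2$. As $|\alpha_x|=\mathsf k(\g_x,\bar\g_x)$, it follows that
\begin{equation}\label{eq:d}
|\alpha_x|,\ |\alpha_y|\le4d^2,\qquad \|\g_x-\g_y\|,\ \|\g_x-\bar\g_y\|\le\sqrt2\,d .
\end{equation}
Let $\boldsymbol\eta=\g_y-\g_x$. The components of $\ga_y-\ga_x$ are $(1-2g_j)\eta_j-\eta_j^2$, and
\[
\beta_y-\beta_x=\sum_j\big(3\gamma_j\eta_j-g_j\eta_j+(1-3g_j)\eta_j^2-\eta_j^3\big).
\]
Here $\sum g_j\eta_j=\alpha_x-B_{xy}(\omega_x,\omega_y)=O(d^2)$. Thus $\|\ga_y\|\lesssim(\Lambda_x+d)^2$ and $|\beta_y|\lesssim(\Lambda_x+d)^3$. By symmetry,
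\begin{equation}\label{eq:Lip}
\max(\Lambda_x,\Lambda_y)\lesssim\min(\Lambda_x,\Lambda_y)+d .
\end{equation}

\subsubsection{Saddlepoint Estimate}

Define
\[
\De_x(z)=\g_x(z)-\g_x,\qquad A_x(z)=1+\frac{\|\De_x(z)\|}{\Lambda_x}+\frac{|B_{xx}(z,\bar\omega_x)|}{\Lambda_x^2}.
\]
When $x$ is fixed we drop it from the notation and write
\[
\theta=\arg\omega\in[0,\pi/2),\qquad z=|\omega|e^\xi,\qquad S(\xi)=\ln\frac{\Phi(z)}{\Phi(\omega)},\qquad t=|\xi-i\theta| .
\]
Then $S'=s$ and $S''(i\theta)=\alpha$.

\begin{lemma}\label{lem:contour}
For each $x>0$ there are contours $\cZ_x,\cW_x$, symmetric about $\R$, such that \eqref{eq:CD} holds on $\cZ_x\times\cW_y$ and their upper halves have the following properties.

(i) The part with $t\le t_0$ has $\xi$-length $O(t_0)$, and
\[
|e^{-S}|A\lesssim e^{-\mathsf c\Lambda^2t\hat t}\ \text{ on }\cZ_x,\qquad |e^{S}|A\lesssim e^{-\mathsf c\Lambda^2t\hat t}\ \text{ on }\cW_x .
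\]

(ii) Suppose $\theta^2|\alpha|\ge1$. In the $\xi$-plane, $\cZ_x$ is a graph over $\R$ with $\mathsf c\theta\le\Im\xi\le2\pi/3$, and $\cW_x$ joins the lines $\Im\xi=0$ and $\Im\xi=\pi$ with $|\Re\xi|\lesssim1$. They cross at $i\theta$, and the two branches of each leave $i\theta$ in nearly opposite directions. Points $\xi\in\cZ_x$ and $\xi'\in\cW_x$ satisfy $|\xi-\xi'|\gtrsim t+t'$. We have $\Re S\gtrsim|\alpha|t\hat t$ on $\cZ_x$ and $-\Re S\gtrsim|\alpha|t\hat t$ on $\cW_x$. The bound on $\cW_x$ in (i) also holds with $|\omega+x|/|z+x|$ in place of $A$. Finally, $|S'|\asymp|\alpha|t$ on the whole disc $t\le\theta/2$.
\end{lemma}
The proof is in \ref{app:contour}. Part (ii) is needed only for the mean.

\subsubsection{Completing the Proof}

For $z,w$ in the upper half-plane, expand
\[
B_{xy}(z,w)=B_{xy}(\omega_x,\omega_y)-\De_x(z)\cdot\g_y-\g_x\cdot\De_y(w)-\De_x(z)\cdot\De_y(w).
\]
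We have $\De_x(z)\cdot\bar\g_x=B_{xx}(\omega_x,\bar\omega_x)-B_{xx}(z,\bar\omega_x)$. Writing $\g_y=\bar\g_x+(\g_y-\bar\g_x)$ and using \eqref{eq:d} gives $|\De_x\cdot\g_y|\lesssim(\Lambda_x^2+d\Lambda_x)A_x$. The third term is symmetric, so
\[
|B_{xy}(z,w)|\lesssim(d+\Lambda_x+\Lambda_y)^2A_x(z)A_y(w).
\]
The same bound holds for $B_{xy}(\bar z,w)$: replace $\g_x$ by $\bar\g_x$ and use $\mathsf k(\g_x,\g_y)\le d^2$. The remaining two cases are complex conjugates.

Lemma \ref{lem:contour}(i), \eqref{eq:CD}, \eqref{eq:Lip} and \eqref{eq:d} now give
\[
\Big|\frac{\Phi_x(\omega_x)}{\Phi_y(\omega_y)}(x-y)K(x,y)\Big|\lesssim\frac{(d+\Lambda_x+\Lambda_y)^2}{\Lambda_x\Lambda_y}\lesssim1+\frac{d^2}{\Lambda_x\Lambda_y}\lesssim\frac{d^2}{|\alpha_x\alpha_y|^{1/2}} .
\]
By \eqref{eq:B}, the last quantity equals $|x-y||\omega_x'\omega_y'|^{1/2}/|\omega_x-\omega_y|$. Multiplying by the same bound with $x$ and $y$ exchanged,
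\[
|K(x,y)K(y,x)|\lesssim\frac{|\omega_x'\omega_y'|}{|\omega_x-\omega_y|^2}.
\]
For bounded $f$, the reproducing property gives
\[
\Var L_n(f)=\frac12\iint(f(x)-f(y))^2K(x,y)K(y,x)\,\dif x\,\dif y .
\]
Lemma \ref{lem:curve} then proves the theorem for Model D and bounded $f$.

For Model A, let $m_2\to\infty$ with $n$ and $m_1=m$ fixed, so that $(m_2/n)\mathbf F\to\W/n$ in law. The seminorm is invariant under dilations, so the bound passes to the limit for bounded continuous $f$.

In either model, a general $f$ is an almost everywhere limit of bounded continuous functions with seminorm at most $2[f]$, obtained by even reflection, truncation and mollification. The eigenvalues have a density. Fatou's lemma, applied to $\frac12\E(L_n-L_n')^2$ with $L_n'$ an independent copy, finishes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}

We use the following consequence of \cite[Theorem 1.1]{BS} and \cite[Theorem 3.1]{ZBY}. Under the hypotheses of the corollary, for each polynomial $P$, $L_n(P)$ minus a deterministic sequence has a Gaussian limit. Its variance $V(P)$ is a quadratic form determined by the limiting ratios and the limiting spectral distribution of $\Sig$. When that distribution is the point mass at $1$, $V(P)=\sigma^2(P)$ \cite{LP,Zheng}.

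Choose $J=(0,b_*)$ containing all eigenvalues with probability tending to one. For $f$ on $J$, put $\tilde f(x)=f(\min(x,b_*^2/x))$. A change of variables gives $[\tilde f]\le2[f]_J$. By Theorem \ref{th:var}, the variances of $L_n(\tilde P)$ are bounded. So the CLT for $\tilde P$ holds with the expectation as centring, and $V(P)\lesssim[P]_J^2$.

Polynomials are dense in $H^{1/2}(J)$, and $\Var L_n(\tilde f-\tilde P)\lesssim[f-P]_J^2$ uniformly in $n$. Hence $V$ extends by continuity and the CLT holds for $\tilde f$. The variable $L_n(f-\tilde f)$ has bounded variance and vanishes with probability tending to one. Its mean therefore tends to zero, and the CLT holds for $f$.

In the spiked case, each coefficient $f_j$ is a continuous functional on $H^{1/2}(J)\subset L^3(J)$. Fatou's lemma extends $\sigma^2(P)\lesssim[P]_J^2$ to all $f$. So $\sigma^2$ is continuous and equals $V$. \qed

\subsection{Proof of Theorem \ref{th:clt}}

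\subsubsection{A Bound for the Mean}

In Model D, define
\[
\N_\Sig(x)=n-\frac1\pi\arg\Phi_x(\omega_x),\qquad\text{so that}\qquad \N_\Sig'(x)=-\frac M\pi\,\Im\frac1{\omega_x+x}.
\]
Here $\arg\Phi_x(z)=\sum_j\arg(z-e_j)-m_2\arg z$, with all arguments in $[0,\pi]$.

\begin{lemma}\label{lem:local}
In Model D with arbitrary $\Sig$, suppose $\theta^2|\alpha|\ge1$ at $x$. Then
\[
|\N(x)-\N_\Sig(x)|\lesssim\frac1{\theta|\alpha|^{1/2}},\qquad |\N'(x)-\N_\Sig'(x)|\lesssim\frac{|\omega_x'|}{\Im\omega_x}.
\]
\end{lemma}
The proof is in \ref{app:local}.

In the next lemma, $\tau,p,q,X,\zeta_k$ are formed from the finite-$n$ ratios and spikes. We write $\N_0$ for $n$ times the distribution function of \eqref{eq:rho}, and
\[
\Xi(\phi)=-\frac1\pi\sum_{k=1}^r\big(\arg(e^{i\phi}-\zeta_k)-\arg(e^{i\phi}-\zeta_0)\big).
\]

\begin{lemma}\label{lem:mean}
In Models A and D under Assumption \ref{as}, for large $n$ and bounded continuous $f$,
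\[
|\E L_n(f)-n\mu_n(f)|\lesssim\|f\|_\infty+[f].
\]
Moreover $\sup|\N-\N_0|\lesssim1$, and $(\N-\N_0)(X(e^{i\phi}))-\Xi(\phi)\to0$ locally uniformly on $(0,\pi)$. The constants may depend on $r$ and on the limiting ratios.
\end{lemma}

\begin{proof}
We treat Model D, with constants that stay bounded as $m_2/n\to\infty$. Model A then follows by letting $m_2\to\infty$ and dilating, as before.

For $\Sig=\I$ one finds $H(z)=X((z-p)/R)$. So at $x=X(e^{i\phi})$ the saddlepoint is $\omega^0=p+Re^{i\phi}$, and $|\omega^0+x|^2=Mx(1+x)/m_1$. It follows that $\N_\I=\N_0$ on $(a,b)$. Let $\theta,\alpha$ refer to $\omega^0$. By \eqref{eq:B},
\[
\theta^2|\alpha|\asymp\sin\phi\,\Big|\frac{\dif\N_0}{\dif\phi}\Big|\asymp\kappa(\phi)^2,\qquad
\kappa(\phi)^2:=\frac{n\sin^3\phi}{(\sqrt p-\sqrt q)^2+(\pi-\phi)^2}.
\]
Let $J$ be the component of $\{\kappa\ge\kappa_*\}$ containing $\pi/2$, where $\kappa_*$ is a large constant. Up to constant factors, $\kappa^2/\sin\phi$ increases from either end of $(0,\pi)$ towards $\pi/2$. Hence $\dif\N_0$ gives mass $O(1)$ to the complement of $J$.

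Let $\phi\in J$. On the disc $t\le\theta/2$, the spikes add $\sum_{k\le r}(z/(z-\lambda_k)-z/(z-1))=O(1/\theta)$ to the unspiked $s_x$, whose modulus is $\asymp|\alpha|t$. By Rouch\'e's theorem, the spiked $s_x$ has a zero with $t\lesssim\theta\kappa^{-2}$. This zero is not real, so it is $\omega_x$.

By Cauchy's estimate and \eqref{eq:B}, the quantities $\theta,|\alpha|,|\omega'|$ are comparable at the two saddlepoints. Moving from $\omega_x$ to $\omega^0$ changes the spiked $\arg\Phi_x$ by $O(\kappa^{-2})$, and changes $M/(\omega+x)$ by $O(|\omega'|/\Im\omega)$. Also $|\Xi'|\lesssim1/\sin\phi$. Lemma \ref{lem:local} therefore shows that $\mathcal E(\phi)=(\N-\N_0)(X(e^{i\phi}))-\Xi(\phi)$ satisfies
\begin{equation}\label{eq:E}
|\mathcal E|\lesssim1/\kappa,\qquad|\mathcal E'|\lesssim1/\sin\phi\qquad\text{on }J .
\end{equation}
The function $\Xi$ is bounded and has total variation $O(r)$. Both $\dif\N$ and $\dif\N_0$ have total mass $n$, so $\dif\N$ also gives mass $O(1)$ to the complement of the image of $J$. This proves the last two assertions. It also reduces the first to a bound on $\int_JF\,\dif\mathcal E$, where $F(\phi)=f(X(e^{i\phi}))$.

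Split $J$ dyadically into intervals $J_i$ on which $\sin\phi\asymp|J_i|$, and let $\kappa_i=\min_{J_i}\kappa$. Counting from the nearer end of $J$, we have $\kappa_i^2\gtrsim2^i$. Divide $J_i$ into $\lceil\kappa_i^{1/2}\rceil$ equal pieces, and let $\bar F$ be the average of $F$ on each piece $I$. Then $\int_I(F-\bar F)^2\le|I|[F]_I^2$. Moreover $[F]_{J_i}\lesssim[f]$, since $|\dif x/\dif\phi|$ varies by a bounded factor on $J_i$. By \eqref{eq:E} and the Cauchy--Schwarz inequality,
\[
\Big|\int_{J_i}\bar F\,\dif\mathcal E\Big|\lesssim\kappa_i^{-1/2}\|f\|_\infty,\qquad
\Big|\int_{J_i}(F-\bar F)\,\dif\mathcal E\Big|\lesssim\kappa_i^{-1/4}[f].
\]
Both bounds are summable in $i$.
\end{proof}

\subsubsection{Smooth Functions in the Central Models}

Consider Model A or D with spikes independent of $n$. We use the multiplicative outlier theorem of \cite[Section 2]{BGN}. Let $\mathbf G\ge0$ be unitarily invariant, with limiting spectral law $\rho$ and extreme eigenvalues tending to the edges $a,b$. Then each spike for which $\int y(x-y)^{-1}\dif\rho(y)=1/\delta_k$ has a solution $x>b$ produces one eigenvalue of $\mathbf G\Sig$ tending to $x$. All other eigenvalues eventually lie in any given neighbourhood of $[a,b]$.

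Model A has this form. So does Model D, because the law of the singular values of a product of independent bi-unitarily invariant matrices does not depend on their order. For \eqref{eq:rho}, the integral at $x=X(\zeta)$ with $\zeta>1$ equals $1/(p+R\zeta-1)$. The outliers are thus the points $X(\zeta_k)$ with $\zeta_k>1$.

For $x\notin[a,b]$, the number of eigenvalues beyond $x$ is at most $L_n(h)$, where $h$ is a smooth step function vanishing near $[a,b]$. By Theorem \ref{th:var} and Lemma \ref{lem:mean}, these counts are bounded in $L^2$, so their expectations converge. Consequently $\N-\N_0$ converges, boundedly and almost everywhere, to
\[
0\ \ (x<a),\qquad \Xi(\phi)\ \ (a<x<b),\qquad -\#\{k:\zeta_k>1,\ X(\zeta_k)>x\}\ \ (x>b).
\]
We have $\partial_\phi\arg(e^{i\phi}-\zeta)=(1+P_\zeta)/2$. As $\phi\to0$, $\arg(e^{i\phi}-\zeta)$ tends to $0$, $\pi/2$ or $\pi$ according as $\zeta<1$, $\zeta=1$ or $\zeta>1$. So for smooth compactly supported $f$, integration by parts gives
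\[
\E L_n(f)-n\mu_n(f)=-\int f'(x)(\N-\N_0)(x)\,\dif x\to\sum_k\bar\mu(\zeta_k).
\]
With Corollary \ref{cor}, this proves the theorem in this case.

\subsubsection{Completing the Proof for All Models}

Write $m,\W$ also for $m_1,\W_1$. By unitary invariance, we may assume that only the first $r$ rows of the data matrix carry the spikes. The other rows are invariant under right multiplication by unitary matrices. Hence, in every model, $\W$ has the law of $\mathbf D\mathbf D^\dag$ with
\[
\mathbf D=\begin{pmatrix}\Y^{1/2}&\mathbf 0\\ \mathbf Z_1&\mathbf Z_2\end{pmatrix}.
\]
Here $\mathbf Z_1,\mathbf Z_2$ are standard Gaussian and independent of the $r\times r$ matrix $\Y$. The law of $\Y$ is $\C\mathcal W_r(m,\Sig_r,\mathbf 0)$ or $\C\mathcal W_r(m,\I,\Th_r)$, where $\Sig_r,\Th_r$ are the diagonal spike blocks.

In all cases $\Y/m\to\mathrm{diag}(1+\delta_k)$ in probability. Couple the given model with the central model having the limiting spikes, using the same $\mathbf Z_1,\mathbf Z_2,\W_2$. The two matrices $\W$ differ by a matrix of rank at most $2r$ and norm $o_P(n)$, and $\|\W_2^{-1}\|=O_P(1/n)$. By Lidskii's inequality, the $\ell^1$ distance between the ordered eigenvalues tends to zero in probability. So the outlier limits, and the theorem for smooth compactly supported $f$, hold in all the models.

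Now let $f$ be as in the theorem. Take a smooth cut-off, compactly supported in $U$, equal to $1$ near $[a,b]$ and to $0$ near the outliers. The part of $L_n(f)$ that it removes tends in probability to $\sum_{\zeta_k>1}f(X(\zeta_k))$. We may therefore assume that $f$ is continuous and compactly supported, with $[f]<\infty$.

Reflection and mollification give smooth compactly supported $f^{(l)}$ with $\|f-f^{(l)}\|_\infty+[f-f^{(l)}]\to0$. Both $\bar\mu$ and $\sigma^2$ are continuous in this norm. It remains to show that, for each $\varepsilon>0$,
\begin{equation}\label{eq:approx}
\lim_{l\to\infty}\limsup_{n\to\infty}\mathbb P\big(|L_n(f-f^{(l)})-n\mu_n(f-f^{(l)})|>\varepsilon\big)=0 .
\end{equation}
In Models A and D this follows from Theorem \ref{th:var}, Lemma \ref{lem:mean} and Chebyshev's inequality.

For Model B or C, compare with the central model in which $\Sig_r=\I+\Th_r/m$. We claim that in both models $(\Y-m\I-\Th_r)/\sqrt m$ converges in total variation to a non-degenerate Gaussian Hermitian matrix. In the central model this follows from the Wishart density, Stirling's formula and Scheff\'e's lemma. In the non-central model,
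\[
\Y=(\Th_r^{1/2}+\mathbf Z)(\Th_r^{1/2}+\mathbf Z)^\dag+\Y_0,
\]
where $\mathbf Z$ is an $r\times r$ standard Gaussian matrix independent of $\Y_0\sim\C\mathcal W_r(m-r,\I,\mathbf 0)$. After centring and scaling, the first summand converges in law to a Gaussian matrix. The second converges in total variation to a non-degenerate one, so the sum does too.

The two limit laws are mutually absolutely continuous, and the other random inputs have the same law in both models. So for each $\eta>0$ there is $\eta'>0$ such that events of asymptotic probability at most $\eta'$ in the central model have asymptotic probability at most $\eta$ in the non-central one. This transfers \eqref{eq:approx}. \qed

\appendix

\section{Proof of Lemma \ref{lem:curve}}\label{app:curve}

\emph{Length and diameter.} We first show that a subarc of $\Gamma$ of diameter $D$ has length at most $4D$. This is an elementary case of the length bounds for hyperbolically convex domains \cite{Flinn}.

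Let $z_0\in\Gamma\setminus\R$. The weights $h_i/|z_0-u_i|^2$ sum to $1$, so the Cauchy--Schwarz inequality gives
\[
\sum_i\frac{h_i}{|z-u_i|^2}\ge\Big(\sum_i\frac{h_i|z-u_i|^2}{|z_0-u_i|^4}\Big)^{-1}.
\]
The right side exceeds $1$ on an open disc with real centre and with $z_0$ on its boundary. This disc lies below $\Gamma$. If $u_*=\Re z_0$ is a local maximum of $v$, the centre must be $u_*$, and so $v(u)\ge v(u_*)-|u-u_*|$.

The function $v$ is semialgebraic and compactly supported, so it is piecewise monotone. By the last inequality, its variation on a maximal interval of strict monotonicity is at most the length of that interval. A subarc meets at most two such intervals without containing them. So $v$ has variation at most $3D$ on the subarc, which proves the claim.

\emph{Three points.} For $x\in\R$, the vector $\mathbf p_x=(\sqrt{h_i}/(\omega_x-u_i))_i$ lies in the closed unit ball. For $x\ne y$, divided differences of $H$ give
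\[
\mathsf k(\mathbf p_x,\bar{\mathbf p}_y)=\frac{|x-y|}{\tau|\omega_x-\omega_y|}\ \ge\ \frac{|x-y|}{\tau|\omega_x-\bar\omega_y|}=\mathsf k(\mathbf p_x,\mathbf p_y).
\]
By the triangle inequality for $\mathsf k^{1/2}$, distinct $x,y,t$ satisfy
\[
\frac{|x-y|}{|\omega_x-\omega_y|}\le\frac{2|x-t|}{|\omega_x-\omega_t|}+\frac{2|t-y|}{|\omega_t-\omega_y|}.
\]
If $|\omega_x-\omega_y|\le|\omega_x-\omega_t|/10$, this gives $|x-y|\le\frac15|x-t|+\frac29|t-y|$. Hence
\begin{equation}\label{eq:three}
|\omega_x-\omega_y|\le|\omega_x-\omega_t|/10\quad\Longrightarrow\quad|x-y|<|x-t| .
\end{equation}
Taking $t$ between $x$ and $y$ shows that each subarc has diameter at most $20$ times its chord. Its length is therefore at most $80$ times its chord.

\emph{Conclusion.} Let $\psi:\R\to\R$ express $x$ as a function of arclength on $\Gamma$. If $I,J$ are adjacent intervals with $|I|\le|J|/800$, then $|\psi(I)|\le|\psi(J)|$ by \eqref{eq:three}. By iteration, adjacent intervals of equal length have images whose lengths differ by a factor of at most $2^{800}$. Thus $\psi$ is quasisymmetric with an absolute constant.

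By the Beurling--Ahlfors theorem \cite{BA}, $\psi$ extends to a quasiconformal self-map of the half-plane, with dilatation bounded in terms of that constant. Such a map changes Dirichlet integrals by a bounded factor. Since $[f]_\R^2$ is a constant multiple of the least Dirichlet integral of an extension of $f$, we get $[f\circ\psi]_\R\lesssim[f]_\R$.

Extend $f$ evenly, so that $[f]_\R\le2[f]$. In arclength coordinates, the integral in the lemma is at most $80^2[f\circ\psi]_\R^2\lesssim[f]^2$. \qed

\section{Proof of Lemma \ref{lem:contour}}\label{app:contour}

The integrand of \eqref{eq:CD} is a Laurent polynomial in $w$. As a function of $z$ it is regular at $0$ and $O(z^{-2})$ at infinity. So $\cW$ may be any loop around $0$, and $\cZ$ any suitably oriented loop on the Riemann sphere separating the $\lambda_k$ from $-x$. After a dilation we may assume $|\omega|=1$.

\medskip\emph{Step 1: two representations of $S'$.} Let
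\[
Q(z)=\sum_j\frac{|g_j|^2}{z-e_j}+\frac{m_1-\|\g\|^2}{z-\bar\omega}.
\]
The last term is present only for real $\omega$, so $Q$ is the Cauchy transform of a positive measure on $\R$. Since $g_j(z)-\bar g_j=\bar g_j(z-\bar\omega)/(e_j-z)$, we have $B(z,\omega)=(z-\bar\omega)Q(z)$. By \eqref{eq:id}, $zs(z)=(z-\omega)B(z,\omega)$. With $G(\xi)=2(\cosh\xi-\cos\theta)$, it follows that
\begin{equation}\label{eq:Q}
S'=GQ,\qquad B(z,\bar\omega)=(z-\omega)Q,\qquad \|\De(z)\|^2\le|z-\omega|^2\frac{|\Im Q|}{|\Im z|}.
\end{equation}
In the upper half-plane $\Im Q<0$, and the Schwarz--Pick lemma gives
\begin{equation}\label{eq:Har}
\Big|\frac{\dif Q}{\dif\xi}\Big|\le\frac{|\Im Q|}{\sin\Im\xi},\qquad \Big|\frac{Q(z_1)}{Q(z_2)}\Big|\le\frac{|z_1-\bar z_2|^2}{\Im z_1\,\Im z_2}.
\end{equation}
In particular, if $\theta>0$, then $|\alpha|\asymp\theta|Q(\omega)|$, and $|S'|\asymp|\alpha|t$ for $t\le\theta/2$.

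Next, with $u=z/\omega-1$,
\begin{equation}\label{eq:Delta}
\Delta_j=-\frac{\gamma_ju}{1+(1-g_j)u}=-\frac{\gamma_ju(1+g_ju)}{1+u+\gamma_ju^2}.
\end{equation}
Since $S'=-\sum\Delta_j$, for $\Lambda|u|\le1/2$ we obtain
\begin{equation}\label{eq:Taylor}
S'=\frac{\alpha u+\beta u^2}{1+u}+O(\|\ga\|^2|u|^3).
\end{equation}

\medskip\emph{Step 2: the case $\Lambda\le1+\varepsilon_0$.} Let $\varepsilon_0$ be a small absolute constant. In this case \eqref{eq:Delta} shows that the annulus $1/2\le|z|\le2$ contains no $e_j$ and that \eqref{eq:Taylor} holds on it. So $|s|<1$ and $\|\De\|\lesssim1$ there.

The mean of $s$ on the unit circle is the integer $\#\{j:|e_j|<1\}-m_2$, which must therefore vanish. Since $M\ge m_2>n$, the point $-x$ is inside the circle and every $\lambda_k$ is outside. Use the unit circle for both contours. On it $S=O(1)$, and $B(z,\bar\omega)=zs(z)/(z-\bar\omega)=O(1)$ by Cauchy's estimate. This gives (i), and the hypothesis of (ii) cannot hold.

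From now on $\Lambda>1+\varepsilon_0$.

\medskip\emph{Step 3: four arcs on which $\Re S$ is monotone.} Let $G_0(\xi)=2(\sinh\xi-\xi\cos\theta)$, so that $G_0'=G$. The function $\Re G_0$ vanishes on the two \emph{ascending} arcs
\[
\eta(t)=\pm t+i\vartheta(t),\qquad \cos\vartheta(t)=\frac{t\cos\theta}{\sinh t},\qquad t\ge0,
\]
and on the two \emph{descending} arcs
\[
\eta(t)=i(\theta\pm t),\qquad 0\le t\le L/2 .
\]
Here $L=\pi-\theta$ for the upper sign and $L=\theta$ for the lower sign. The last arc is absent if $\theta=0$.

We have $\sin\vartheta\asymp\theta+\hat t$ and $|(t/\sinh t)'|\lesssim\hat t$, so $|\vartheta'|\lesssim1$. The parameter $t$ is thus comparable to $|\eta-i\theta|$, and we use it in place of that distance. From $G=4\sinh\frac{\xi-i\theta}2\sinh\frac{\xi+i\theta}2$, on all four arcs,
\[
\sin\Im\eta\asymp\theta+\hat t,\qquad|G(\eta)|\asymp\hat t(\theta+\hat t)e^t,\qquad
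|S'(\eta)|\asymp\chi(t):=\hat t(\theta+\hat t)e^t|Q(e^{\eta(t)})| .
\]
The quantity $G(\eta)\eta'$ is purely imaginary and non-zero for $t>0$. Its imaginary part is negative on the descending arcs. It is positive on the ascending arcs, as one sees for large $t$. Since $\dif\Re S/\dif t=|\Im Q|\,\Im(G\eta')$, the arcs deserve their names, and $D(t)=|\Re S(\eta(t))|$ satisfies $D'\ge|G\,\Im Q|$.

The first bound in \eqref{eq:Har} now gives $(\hat t\chi)'\ge\chi-O(D')$. Hence
\begin{equation}\label{eq:growth}
D(t)+\hat t\chi(t)\gtrsim\int_0^t\chi .
\end{equation}
The second bound in \eqref{eq:Har} gives
\begin{equation}\label{eq:mono}
\chi(t_1)/\hat t_1\lesssim\chi(t_2)/\hat t_2\qquad(t_1\le t_2).
\end{equation}
It also shows that, for $t\le1$, $\chi(t)\asymp\chi(t/2)$ and the values of $\chi(t)$ on different arcs are comparable. By \eqref{eq:Q},
\begin{equation}\label{eq:amp}
\|\De\|^2+|B(z,\bar\omega)|\lesssim\chi/\hat t,\qquad\text{so}\qquad A\lesssim1+\chi/(\hat t\Lambda^2).
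\end{equation}
The estimates \eqref{eq:amp} and $|S'|\asymp\chi(t)$ persist on the disc $|\xi-\eta(t)|\le\mathsf c\hat t$. There we also have $|S''/S'|\lesssim1/\hat t$.

\medskip\emph{Step 4: the width of the saddle.} Let $\ell=1/(4\Lambda)$ and consider the arc $i(\theta+t)$. At $t=\ell$, \eqref{eq:Delta} gives $\|\De\|\asymp\|\ga\|\ell$. By \eqref{eq:amp}, $\|\ga\|^2\ell^3\lesssim\chi(\ell)$. Evaluating \eqref{eq:Taylor} at $t=\ell$ and at $t=\ell/2$ then gives $|\alpha|\ell+|\beta|\ell^2\lesssim\chi(\ell)$. The matching upper bound on $\chi(\ell)$ is immediate from \eqref{eq:Taylor}. Thus
\[
\ell\chi(\ell)\asymp|\alpha|\ell^2+|\beta|\ell^3+\|\ga\|^2\ell^4\asymp1,
\]
where the last step uses $\Lambda>1+\varepsilon_0$. By \eqref{eq:mono}, on every arc,
\begin{equation}\label{eq:scale}
\chi/\hat t\lesssim\Lambda^2\quad(t\le\ell),\qquad \chi/\hat t\gtrsim\Lambda^2\quad(t\ge\ell).
\end{equation}

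\medskip\emph{Step 5: moving the arcs along the gradient.} For a small absolute constant $\varepsilon$, put
\[
\xi(t)=\eta(t)\pm\varepsilon\hat t\,\overline{S'(\eta(t))}/|S'(\eta(t))|,
\]
with the plus sign on ascending arcs and the minus sign on descending arcs. Since $|S''/S'|\lesssim1/\hat t$, we have $|\xi'-\eta'|\lesssim\varepsilon$. Taylor's formula and \eqref{eq:growth} give
\begin{equation}\label{eq:decay}
\pm\Re S(\xi(t))\ge D(t)+\tfrac\varepsilon2\hat t\,|S'(\eta(t))|\gtrsim\hat t\chi(t)+\int_0^t\chi .
\end{equation}
For $t\le\ell$ we have $A\lesssim1$. For $t\ge\ell$ we have $A\lesssim1+\hat t\chi$, and the right side of \eqref{eq:decay} is $\gtrsim\Lambda^2t\hat t$ by \eqref{eq:scale}. This proves (i) on the four moved arcs.

The ascending arcs join $z=0$ to $z=\infty$. With their mirror images they form $\cZ_x$.

\medskip\emph{Step 6: closing $\cW_x$.} We must join the end of each descending arc to its mirror image. Let $\theta_*=\pi$ for the upper arc and $\theta_*=0$ for the lower one, and put $\chi_*=\chi(L/2)$. Consider the box
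\[
|\Re\xi|\le\mathsf cL,\qquad|\Im\xi-\theta_*|\le3L/4 .
\]
On its vertical axis, $G$ is real, of constant sign, and $|G|\asymp L^2$. Throughout the box $|G'|\lesssim L$. So for small $\mathsf c$, the function $\psi=(G_0(\xi)-G_0(i\theta_*))/L^2$ is a bi-Lipschitz conformal coordinate on the box. It maps the two axes of the box into the real and imaginary axes.

As in Step 3, $\Re S$ decreases along each vertical line of the $\psi$-plane as one approaches the real axis. It is also symmetric about that axis. Let $\psi_*$ be the image of $\xi(L/2)$. By \eqref{eq:decay}, $\Re S\le-\mathsf cL\chi_*$ on a disc about $\psi_*$ of radius comparable to $L$. The same bound therefore holds on a rectangle of width comparable to $L$ whose horizontal sides are centred at $\psi_*$ and $\bar\psi_*$. For small $\varepsilon$, this rectangle can be taken inside the image of the box.

On the box, \eqref{eq:Har} gives $|Q|\lesssim\chi_*/(L|\Im\psi|)$, and $|z-\omega|\lesssim L$. By \eqref{eq:Q} and \eqref{eq:scale}, on the rectangle,
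\[
|e^S|A\lesssim\frac L{|\Im\psi|}\Big(1+\frac{\chi_*}{L\Lambda^2}\Big)e^{-\mathsf cL\chi_*}\lesssim\frac L{|\Im\psi|}\,e^{-\mathsf c\Lambda^2L^2}.
\]
The vector function $e^S\,(1,\De/\Lambda,B(\cdot,\bar\omega)/\Lambda^2)$ is holomorphic, since its poles are cancelled by zeros of $\Phi$. Multiply it by $(\psi-\psi_1)(\psi-\psi_2)/L^2$, where $\psi_1,\psi_2$ are the real points of the vertical sides. The maximum principle then removes the factor $L/|\Im\psi|$ on the segment from $\psi_*$ to $\bar\psi_*$.

These segments complete $\cW_x$. Each has length $O(L)$, and $|\xi-i\theta|\asymp L$ on it. This proves (i).

\medskip\emph{Step 7: part (ii).} The contour $\cZ_x$ is a Lipschitz graph through $i\theta$, while $\cW_x$ lies in the cone $|\Re\xi|\le O(\varepsilon)|\Im\xi-\theta|$. Together with $|\xi'-\eta'|\lesssim\varepsilon$, this gives the geometric assertions. Letting $t_1\to0$ in \eqref{eq:mono} gives $\chi/\hat t\gtrsim|\alpha|$, which yields the bounds on $\Re S$.

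The weight $|\omega+x|/|z+x|$ is bounded on the descending arcs and is $O(L/|\Im\psi|)$ on the boxes. Since $e^S/(z+x)$ is holomorphic, Step 6 applies to it unchanged. \qed

\section{Proof of Lemma \ref{lem:local}}\label{app:local}

In \eqref{eq:N}, and in \eqref{eq:K} with $y=x$, first let $\cW$ pass through $\omega$ and $\bar\omega$ while crossing the positive axis to the left of all $\lambda_k$. Then move $\cZ$ to $\cZ_x$. The pole at $z=w$ contributes, respectively,
\[
-\frac1{2\pi i}\int_{\bar\omega}^{\omega}\frac{\Phi'(w)}{\Phi(w)}\,\dif w=\N_\Sig(x),\qquad
\frac M{2\pi i}\int_{\bar\omega}^{\omega}\frac{\dif w}{(w+x)^2}=\N_\Sig'(x).
\]
In the remaining double integrals, $\cW$ can be moved to $\cW_x$. Up to real constant factors, the two errors are
\[
\iint e^{S(\xi')-S(\xi)}\frac{z\,s(w)}{w-z}\,\dif\xi'\dif\xi,\qquad
\iint e^{S(\xi')-S(\xi)}\frac{Mzw}{(z+x)(w+x)(w-z)}\,\dif\xi'\dif\xi ,
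\]
where $w=|\omega|e^{\xi'}$. Lemma \ref{lem:contour} gives
\[
\int_{\cZ_x}|e^{-S}\dif\xi|+\int_{\cW_x}\Big|e^S\frac{\omega+x}{w+x}\dif\xi'\Big|\lesssim|\alpha|^{-1/2},\qquad \int_{\cW_x}|e^Ss\,\dif\xi'|\lesssim1 .
\]
For the last bound we used $|s|\lesssim|\alpha|t'$ when $t'\le\theta/2$, and $|s|=|B(w,\bar\omega)(w-\bar\omega)/w|\lesssim\Lambda^2t'A$ otherwise. On $\cZ_x$ we also have $|z/(z+x)|\lesssim\max(|z|,|\omega|)/|\omega+x|$.

Call a pair $(z,w)$ \emph{central} if both points are within $\xi$-distance $\mathsf c\theta$ of the same saddlepoint, $\omega$ or $\bar\omega$. All other pairs satisfy $|w-z|\gtrsim\theta\max(|z|,|\omega|)$. Their contributions are therefore at most constant multiples of
\begin{equation}\label{eq:target}
\frac1{\theta|\alpha|^{1/2}}\qquad\text{and}\qquad\frac{M|\omega|}{|\omega+x|^2\,\theta|\alpha|}\asymp\frac{|\omega'|}{\Im\omega},
\end{equation}
where the last comparison is \eqref{eq:B}.

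For central pairs near $\omega$, use the conformal coordinate $u=(\xi-i\theta)(1+O(t/\theta))$ in which $S=\alpha u^2/2$. Since $|u-u'|\gtrsim|u|+|u'|$, the two integrands are
\[
e^{\alpha(u'^2-u^2)/2}\Big(\frac1{u'-u}+O(1/\theta)\Big)\dif u'\dif u
\]
multiplied by $\alpha u'$ and by $M\omega/(\omega+x)^2$, respectively. The $O(1/\theta)$ terms are again bounded by \eqref{eq:target}.

The two branches of $\cZ_x$ lie in opposite sectors of $\{\Re(\alpha u^2)\ge\mathsf c|\alpha u^2|\}$. Those of $\cW_x$ lie in opposite sectors of $\{\Re(\alpha u^2)\le-\mathsf c|\alpha u^2|\}$. In the main terms we may therefore replace the contours by the full lines $\sqrt\alpha\,u=y\in\R$ and $\sqrt\alpha\,u'=iy'\in i\R$. The added pieces are at distance $\gtrsim\theta$ from the origin, so their contribution is bounded by \eqref{eq:target}.

The second main term vanishes under the symmetry $(y,y')\mapsto(-y,-y')$. The first equals
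\[
\pm i\iint_{\R^2}e^{-(y^2+y'^2)/2}\frac{iy'}{iy'-y}\,\dif y\,\dif y'=\pm i\pi .
\]
The central pairs near $\bar\omega$ give the complex conjugate, which cancels it. \qed

\end{document}
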